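# Ore localization in Jordan algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Ore's theorem for quadratic Jordan algebras over an arbitrary ring of scalars: every monad satisfying the Ore condition has an algebra of fractions. Nothing is assumed about torsion or nondegeneracy, and the monad may contain zero divisors. This completes the solution of a problem of Jacobson, which Martínez solved for linear algebras with $\frac16$. The proof rests on the construction of a Jordan pair of multipliers and uses no structure theory. As applications, we show that algebras of fractions of special algebras are special, and we prove a Jordan version of Cohn's theorem on embedding filtered algebras in division algebras.

## Introduction

The theory of orders in Jordan algebras goes back to Jacobson's question [J1, p. 426] of whether Ore's construction of rings of fractions has a Jordan counterpart. After the first attempt by Jacobson, McCrimmon and Parvathi [JMP], the subject developed along two lines.

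One line assumes nondegeneracy and relies on the classification of strongly prime algebras. It includes the Goldie theorems of Zelmanov [Z1, Z2] and of Fernández López, García Rus and Montaner [FGM], the maximal algebras of quotients of Montaner [Mo2], and the local orders of Montaner and Paniello [MP].

The other line deals with Jacobson's question itself, for algebras that may be degenerate. Martínez [Ma] found a necessary and sufficient Ore condition for linear Jordan algebras with $\frac16$, realizing fractions as germs of derivations of the Tits–Kantor–Koecher algebra. That Lie algebra does not determine the quadratic product in characteristic 2, and its Jacobi identity does not yield all the Jordan identities in characteristic 3. Bowling and McCrimmon [BM] formulated Ore conditions for quadratic algebras. Their paper is sometimes quoted as an extension of Martínez's theorem, but it postpones the construction of the embedding to a sequel, and we know of no place where that construction has been carried out.

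In this paper we solve the problem in general. Let $S$ be a monad in a Jordan algebra $J$, and consider the condition

> **(O)** for all $s\in S$ and $a\in J$ there is $t\in S\cap U_s\widehat J$ such that $t\circ a\in U_s\widehat J$.

Our main result, Theorem 4.2, says that (O) alone guarantees an algebra of fractions $S^{-1}J$ with the expected universal property, and it determines the kernel of $J\to S^{-1}J$. When $S$ consists of injective elements this kernel is zero, and (O) is also necessary.

We keep from [Ma] the idea that a fraction is determined by its action on small elements of $J$. The sequences of elements of $J$ that tend to zero form a Jordan algebra $I$, on which every $U_s$ is already bijective. It therefore suffices to show that all the "multipliers" of $I$ fit together in a single Jordan system. For algebras and filters of ideals, a question of this kind was treated by Anquela and McCrimmon [AM]. We need an answer for Jordan pairs, which we obtain independently of that work by letting the multipliers act on the cocycles of a formal group. The Jordan identities then come from a factorization in a group of operators, in the spirit of Loos [Lo2] and Faulkner [F].

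The paper is organized as follows. After a section of preliminaries, Section 1 collects the elementary consequences of (O). Section 2 attaches a Jordan pair to certain groups of operators, and Section 3 applies this to construct the pair of multipliers. Section 4 proves the main theorem. Section 5 contains the applications to special algebras, domains and filtered algebras. The last of these uses fractions of degenerate algebras, although its statement concerns domains.

## 0. Preliminaries

**0.1.** Jordan algebras and pairs are quadratic, over a fixed unital commutative ring $\Phi$. Our references are [J2] and [Lo1]. We write $\{x,y,z\}=U_{x,z}y=V_{x,y}z$ and $V_xy=x\circ y$, and $\widehat J$ is the free unital hull of $J$. An element $x$ is *injective* if $U_x$ is injective on $J$. In a unital algebra, $x$ is invertible if and only if $U_x$ is surjective, and then $U_{x^{-1}}=U_x^{-1}$.

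The following identities are instances of Macdonald's theorem [LM]:

$$V_aU_x+U_xV_a=U_{a\circ x,x},\tag{1}$$
$$U_aU_x+U_xU_a+V_aU_xV_a=U_{a\circ x}+U_{U_ax,x},\tag{2}$$
$$U_ax^2=(a\circ x)^2-U_xa^2-a\circ U_xa,\qquad a\circ U_xa=x\circ U_ax,\tag{3}$$
$$V_{a,b}=V_aV_b-U_{a,b},\qquad V_{a^2}=V_a^2-2U_a,\qquad V_{U_ab}=V_{a,b}V_a-U_aV_b.\tag{4}$$

**0.2.** A *monad* is a nonempty set $S\subseteq J$ containing $U_st$ and $s^2$ for all $s,t\in S$. It *has common multiples* if $U_sS\cap U_tS\ne\emptyset$ for all $s,t\in S$.

Let $q$ belong to an overalgebra of $J$. An element $x\in J$ is a *$J$-denominator* of $q$ if $U_xq,U_qx\in J$ and the operators $U_xU_q$, $U_qU_x$, $V_{x,q}$, $V_{q,x}$ map $\widehat J$ into $J$. The denominators of $q$ form an inner ideal [Mo1]. If $x\in J$ satisfies $x\circ q,\,U_xq\in J$, then $x^4$ is a denominator of $q$ [FGM, Lemma 2.2].

The algebra $J$ is an *$S$-order* in a unital algebra $A$ if $S$ has common multiples, its elements are invertible in $A$, and each element of $A$ has a denominator in $S$. It is a *classical order* if this holds for the set $Inj(J)$ of all injective elements.

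**0.3.** For a Jordan pair $W=(W^+,W^-)$ we use the notation $Q_x$, $D_{x,y}$, $B(x,y)$ and $x^y$ of [Lo1]. We write $\delta(x,y)=(D_{x,y},-D_{y,x})$ for the inner derivations and $\beta(x,y)=(B(x,y),B(y,x)^{-1})$ for the inner automorphisms. Every statement about pairs has a mirror image with the signs exchanged, which we use freely. Linearizing JP2 gives

$$\delta(Q_ab,w)=\delta(a,\{b,a,w\})-\delta(Q_aw,b).\tag{5}$$

For quasi-invertible pairs we have [Lo1, §3] $x^y=x+Q_x(y^x)$, $(x^y)^z=x^{y+z}$, and

$$\beta(x,y+z)=\beta(x,y)\beta(x^y,z),\qquad \beta(w+x,y)=\beta(w,y^x)\beta(x,y).\tag{6}$$

**0.4.** Let $L(W)=W^-\oplus\delta(W^+,W^-)\oplus W^+$ be the Tits–Kantor–Koecher algebra, graded in degrees $-1,0,1$, with $[x,y]=-\delta(x,y)$. Adding the derivation $\zeta=(\mathrm{Id},-\mathrm{Id})$ gives $\mathfrak L(W)=L(W)+\Phi\zeta$.

For $x\in W^\sigma$, the map $e_\sigma(x)=\mathrm{Id}+\operatorname{ad}x+Q_x$ is an automorphism of $\mathfrak L(W)$, where $Q_x$ is zero outside degree $-\sigma$. We have $e_\sigma(x+z)=e_\sigma(x)e_\sigma(z)$, and $he_\sigma(x)h^{-1}=e_\sigma(hx)$ for $h\in\operatorname{Aut}W$. If $(x,y)$ is quasi-invertible, then [Lo3, §1]

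$$e_+(x)e_-(y)=e_-(y^x)\,\beta(x,y)\,e_+(x^y).\tag{7}$$

**0.5.** A *test algebra* is a commutative algebra $T=\Phi\oplus\mathfrak m_T$, where $\mathfrak m_T$ is a nilpotent ideal that is free of finite rank as a module. Morphisms respect the augmentations. Examples are the dual numbers $\Phi[\varepsilon]$ and the truncations of $\Phi[[t_1,\dots,t_n]]$. A statement over a power series ring means the corresponding statement over all its truncations.

For a set-valued functor $F$ on test algebras and a module $Y$, let $\operatorname{Nat}(F,Y)$ be the module of natural maps $F(T)\to Y\otimes T$. Fix a test algebra $R$, and say that $T$ is *under $R$* if it is equipped with a morphism $R\to T$. Then $\operatorname{Nat}(F,Y)\otimes R$ is the module of natural maps $F(T)\to Y\otimes T$ defined for $T$ under $R$. Indeed, one recovers the components of such a map by evaluating it over $R\otimes T$ and expanding in a basis of $R$.

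We also note that a finite sum $\sum_{k\in\mathbb Z}(1+t)^kv_k$ with $v_k\in Y$ vanishes in $Y[[t]]$ only if all $v_k=0$.

## 1. Ore monads

**1.1.** Let $S$ be a monad of $J$, and put $K_s=U_s\widehat J\subseteq J$. We call $S$ an *Ore monad* if it satisfies (O). In that case (O) also holds for $a\in\widehat J$, and it passes to homomorphic images.

When the $K_s$ form a filter base, we take them as neighbourhoods of zero. A property holds *for small $t$* if it holds for all $t$ in some $K_r$. It then holds for some $t\in S$, since $r^2\in K_r$. Note that $t\in K_r$ implies $K_t\subseteq K_r$.

**1.2. Lemma** (cf. [Mo2, Lemma 1.2]). *Let $K$ be an inner ideal of $\widehat J$ and $a\in\widehat J$. Then $(K:a)=\{x\in K\mid x\circ a,\ U_ax\in K\}$ is an inner ideal. It contains $x^2$ whenever $x,\,x\circ a\in K$.*

*Proof.* If $x,\,x\circ a\in K$, then $V_aU_x\widehat J\subseteq K$ by (1). Hence $a\circ x^2\in K$, and $U_ax^2\in K$ by (3). If moreover $U_ax\in K$, then $U_aU_x\widehat J\subseteq K$ by (2). ∎

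**1.3. Lemma.** *Let $S$ be an Ore monad.*

(i) *The $K_s$ form a filter base, and each $U_s$ maps neighbourhoods of zero onto neighbourhoods of zero.*

(ii) *Let $\widehat J\to A$ be a unital homomorphism, and let $\mathcal M$ be the algebra of operators on $A$ generated by the $U_a$ with $a\in\widehat J$. For $m\in\mathcal M$ and $s\in S$, we have $mU_t\in U_s\mathcal M$ and $U_tm\in\mathcal MU_s$ for small $t$. In particular, the operators of $\mathcal M$ on $\widehat J$ are continuous.*

*Proof.* By (O) and 1.2, every $(K_s:a)$ meets $S$.

(i) If $t\in S\cap(K_s:r)$ with $r\in S$, then $U_rt\in S\cap K_s\cap K_r$. Also $U_sK_t\supseteq K_{U_st}$.

(ii) Take $x\in S\cap(K_s:a)$. The operators $U_x$, $U_{a\circ x}$, $U_{a\circ x,x}$ and $U_{U_ax,x}$ lie in $U_s\mathcal MU_s$. By (1) and (2), $U_aU_x\in U_s\mathcal M$ and $U_xU_a\in\mathcal MU_s$. For $t\in K_x$ we have $U_t\in U_x\mathcal MU_x$, so the assertion holds for $m=U_a$. It passes to products, and by (i) to sums. ∎

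**1.4. Proposition.** *A monad that has common multiples and generates $J$ is an Ore monad.*

*Proof.* The $K_s$ form a filter base. Let $J_0$ be the submodule of those $a\in J$ for which $V_a$ is continuous. For such $a$, the operator $U_a$ is also continuous by 1.2. Hence $U_{a,b}$ is continuous for $a,b\in J_0$, and (4) shows that $J_0$ is a subalgebra.

Given $a,s\in S$, choose $y\in S$ with $U_{U_as}y\in K_s$, and put $x=U_sU_ay$. Then $x,\,U_ax\in K_s$. So $t=U_xa$ lies in $S\cap K_s$, and $t\circ a=x\circ U_ax\in K_s$ by (3). By 1.2 we get $K_{t^2}\subseteq(K_s:a)$. Thus $S\subseteq J_0$, so $J_0=J$, and (O) follows. ∎

**1.5. Lemma.** *Let $S$ be an Ore monad, and let $g:J\to A$ be a homomorphism into a unital algebra such that $g(S)$ consists of invertible elements. Then*
$$F=\{U_{g(s)}^{-1}g(a)\mid s\in S,\ a\in J\}$$
*is a unital subalgebra containing $g(J)$ and the inverses of the elements of $g(S)$. Each finite subset of $F$ has a common $g(J)$-denominator in $g(S)$.*

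*Proof.* We may assume that $g$ is an inclusion. Then $F$ consists of the $q\in A$ such that $U_tq\in J$ for small $t$. By 1.3, $F$ is an $\mathcal M$-submodule containing $1$. It is stable under $U_s^{-1}$, because $U_{U_sr}U_s^{-1}=U_sU_r$. For $q=U_s^{-1}a$ we have $U_q=U_s^{-1}U_aU_s^{-1}$, so $F$ is a subalgebra. It contains $s^{-1}=U_s^{-1}s$.

The operator $V_q=U_s^{-1}U_{a,s^2}U_s^{-1}$ is continuous by 1.3. Hence $x\circ q$ and $U_xq$ lie in $J$ for small $x$, and 0.2 gives the last assertion. ∎

We next identify the elements that must vanish when $S$ is inverted.

**1.6. Proposition.** *Let $S$ be an Ore monad, and put*
$$\mathfrak t=\{a\in J\mid U_sa=0\text{ for some }s\in S\},\qquad \mathfrak t'=\mathfrak t+U_{\mathfrak t}\widehat J,$$
$$\mathfrak a=\{a\in\widehat J\mid U_sa\in\mathfrak t'\text{ for some }s\in S\}.$$
*Then $\mathfrak a$ is an ideal of $\widehat J$, and the elements of $S$ are injective on $\widehat J/\mathfrak a$. If $\mathfrak t=0$ or $\frac12\in\Phi$, then $\mathfrak a\cap J=\mathfrak t$.*

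*Proof.* We take $A=\widehat J$ in 1.3. By (4), an $\mathcal M$-submodule $B$ contains $\{\widehat J,\widehat J,B\}$, so it is an ideal as soon as $U_B\widehat J\subseteq B$. By 1.3(ii), the set $\{a\mid U_sa\in B\text{ for some }s\in S\}$ is again an $\mathcal M$-submodule. Repeating this operation adds nothing, since $U_{U_rs}=U_rU_sU_r$.

In particular $\mathfrak t$ is an $\mathcal M$-submodule. So is $\mathfrak t'$, by (1) and (2) with $x\in\mathfrak t$, and the fundamental formula shows that $\mathfrak t'$ is an ideal. Hence $\mathfrak a$ is an $\mathcal M$-submodule modulo which every $U_s$ is injective. It remains to prove $U_{\mathfrak a}\widehat J\subseteq\mathfrak a$.

If $z\in J$ and $U_sz=0$, then $U_sU_zU_s=0$, so $U_zt\in\mathfrak t$ for small $t$. By (5),
$$\{U_zc,t,b\}=\{z,\{c,z,t\},b\}-\{U_zt,c,b\}.$$
Consequently, for $d\in\mathfrak t'$ and $b\in\widehat J$, we have $\{d,t,b\}\in\mathfrak t$ for small $t$.

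Now let $U_sa=d\in\mathfrak t'$. Then $U_s(a\circ U_st)=\{d,t,s^2\}\in\mathfrak t$ for small $t$, so $a\circ U_st\in\mathfrak t$. By 1.3(i) there is $x\in S\cap K_s$ with $a\circ x\in\mathfrak t$. Also $U_aK_s\subseteq\mathfrak a$, because $U_sU_aU_s=U_d$. Every term of (2) other than $U_xU_a$ therefore maps $\widehat J$ into $\mathfrak a$. Hence so does $U_xU_a$, and then so does $U_a$.

Finally, if $\mathfrak t=0$ or $\frac12\in\Phi$, then $\mathfrak t'=\mathfrak t$. ∎

## 2. Jordan pairs from groups of operators

The result of this section is a variant of the constructions of [Lo2] and [F], in a form that requires neither finiteness nor flatness.

**2.1.** Let $\mathcal A=\bigoplus_{k=-2}^2\mathcal A_k$ be a graded unital associative algebra, and put $\Gamma(R)=1+\mathcal A\otimes\mathfrak m_R$ for a test algebra $R$. Suppose we are given modules $\mathcal P_0\subseteq\mathcal P$ and group homomorphisms $\pi:\Gamma(R)\to GL_R(\mathcal P\otimes R)$, natural in $R$. Let $\mathcal S$ be the algebra of endomorphisms of $\mathcal P$ that preserve $\mathcal P_0$, and set
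$$G(R)=\{g\in\Gamma(R)\mid\pi(g)\in\mathcal S\otimes R\}.$$
Since $\pi(g)\equiv1$ modulo $\mathfrak m_R$, this is a subgroup. Membership in $G$ is a condition on the coefficients of $\pi(g)$. It is therefore preserved by all morphisms of test algebras, and reflected by substitutions that send distinct monomials to distinct nonzero monomials.

Write $\pi(1+\varepsilon a)=1+\varepsilon\pi'(a)$. By naturality, $\pi'$ is linear and the same formula holds for $a\in\mathcal A\otimes R$. Put
$$\mathfrak g=\{a\in\mathcal A\mid1+\varepsilon a\in G(\Phi[\varepsilon])\},\qquad\mathfrak g_k=\mathfrak g\cap\mathcal A_k.$$
Then $\mathfrak g\otimes R$ is stable under conjugation by $G(R)$. Throughout this section we assume:

- **(G1)** $\mathfrak g_2=\mathfrak g_{-2}=0$.
- **(G2)** There is $\partial\in\mathfrak g_0$ with $[\partial,a]=ka$ for all $a\in\mathcal A_k$.

**2.2. Lemma.** *Let $\varphi$ be a homomorphism from the monoid of monomials in $t_1,\dots,t_n$ to $\mathbb Z$. Every $g\in\mathcal A[[t_1,\dots,t_n]]$ with constant term $1$ factors uniquely as $g=g_-g_0g_+$, where the factors have constant term $1$ and their other monomials satisfy $\varphi<0$, $\varphi=0$ and $\varphi>0$ respectively.*

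*The coefficient of a monomial $m$ in a factor is an integral combination of products of coefficients of $g$ at monomials whose product is $m$. If $g\in G$, then the three factors lie in $G$.*

*Proof.* The coefficient of $m\neq1$ in $g$ equals its coefficient in the only factor where $m$ can occur, plus products of coefficients of the factors at proper divisors of $m$. This determines the factors recursively, over any unital associative algebra.

The span of $1$ and the monomials with $\varphi<0$ is a subalgebra, and similarly for the other two conditions. By naturality, $\pi(g_-)\pi(g_0)\pi(g_+)$ is therefore the factorization of $\pi(g)$. If $\pi(g)$ has coefficients in $\mathcal S$, so do its factors. ∎

**2.3. Lemma.** *Let $R$ be a test algebra defined by monomial relations. If $1+a+b$ and $1+a+b'$ lie in $G(R)$, where $a$ has degree $\sigma=\pm1$ and $b,b'$ have degree $2\sigma$, then $b=b'$.*

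*Proof.* The quotient of the two elements is $1+d\in G(R)$, where $d=b'-b$. If $d\neq0$, choose a monomial $m$ of least degree in $d$, with coefficient $d_m$. Factoring out the monomials that do not divide $m$ turns $1+d$ into $1+md_m$, with $m^2=0$. Hence $d_m\in\mathfrak g_{2\sigma}=0$, a contradiction. ∎

**2.4.** Let $\mathcal V^\sigma$ be the set of $x\in\mathcal A_\sigma$ such that $1+tx+t^2x^{(2)}\in G(\Phi[[t]])$ for some $x^{(2)}\in\mathcal A_{2\sigma}$. By 2.3, $x^{(2)}$ is unique. Multiplying such series and rescaling $t$ shows that $\mathcal V^\sigma$ is a submodule of $\mathfrak g_\sigma$, with
$$(\alpha x)^{(2)}=\alpha^2x^{(2)},\qquad(x+z)^{(2)}=x^{(2)}+xz+z^{(2)}.$$
In particular $xz=zx$ and $x^2=2x^{(2)}$. So $E(x)=1+x+x^{(2)}$ defines a homomorphism $\mathcal V^\sigma\otimes\mathfrak m_R\to G(R)$.

By (G1), conjugation by $E(x)$ acts on $\mathfrak g'=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ as $1+\operatorname{ad}x+Q_x$. Here $Q_x$ maps $\mathfrak g_{-\sigma}$ to $\mathfrak g_\sigma$ by
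$$Q_xy=x^{(2)}y-xyx+yx^{(2)},$$
and is zero on the other components. We write $D_{x,y}z=[z,[x,y]]$ for $z\in\mathfrak g_\sigma$. This equals $Q_{x,z}y$ when $z\in\mathcal V^\sigma$.

**2.5. Theorem.** *With these products, $\mathcal V=(\mathcal V^+,\mathcal V^-)$ is a Jordan pair. For $x\in\mathcal V^+$ and $y\in\mathcal V^-$, the last factor of $E(\lambda x)E(\mu y)$ with respect to $\varphi(\lambda^a\mu^b)=a-b$ is $E(\lambda x+\lambda^2\mu\,Q_xy+\cdots)$.*

*Proof.* To obtain the identities in all scalar extensions, we allow $x$ and $y$ to be polynomials in further indeterminates, on which $\varphi$ is zero. Write $E(\lambda x)E(\mu y)=lhu$ as in 2.2. The three factors lie in $G$, and their coefficients at $\lambda^a\mu^b$ have degree $a-b$. Let $p$ be the component of degree $1$ of $u$.

Conjugate an element of $\mathfrak g'$ by both sides and compare the components of degree $1$. Conjugation by $l$ does not alter that component. Starting from $\mathfrak g_1$, on which $u$ acts trivially, we find that $h$ acts on $\mathfrak g_1$ as
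$$B=1-\lambda\mu D_{x,y}+\lambda^2\mu^2Q_xQ_y.$$
Starting from $\partial$, we find $Bp=\lambda x-\lambda^2\mu\,Q_xy$. Therefore $p=\sum_n\lambda^{n+1}\mu^np_n$, with
$$p_0=x,\qquad p_1=Q_xy,\qquad p_2=D_{x,y}Q_xy-Q_xQ_yx.$$

*Closure.* Take $x$ and $y$ constant, and apply 2.2 to $u$ with $\varphi(\lambda^a\mu^b)=a-2b$. The nonconstant coefficients of the new factors have positive degree, so their components of degree $1$ add up to $p$. The middle factor is thus $1+tp_1+t^2d$, with $t=\lambda^2\mu$ and $d\in\mathcal A_2$. Hence $Q_xy\in\mathcal V^+$. By symmetry, $\mathcal V$ is closed under both products.

It follows that all the $p_n$ have coefficients in $\mathcal V^+$, so $u=E(p)$ by 2.3. Starting now from $\mathfrak g_{-1}$, we obtain $BQ_p=\lambda^2Q_x$. The terms of first and second order in $\lambda\mu$ give
$$Q_{x,Q_xy}=D_{x,y}Q_x,\tag{8}$$
$$Q_{Q_xy}+Q_{x,p_2}-D_{x,y}Q_{x,Q_xy}+Q_xQ_yQ_x=0.\tag{9}$$

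*JP1.* Let $z\in\mathcal V^+$, $\Delta=-[z,y]\in\mathfrak g_0$ and $x'=[\Delta,x]=\{z,y,x\}$. By 2.3,
$$(1+\varepsilon\Delta)E(tx)(1-\varepsilon\Delta)=(1+\varepsilon tx')E(tx).$$
Conjugating $\mathfrak g_{-1}$ and comparing the coefficients of $\varepsilon t^2$, we get
$$D_{z,y}Q_x+Q_xD_{y,z}=Q_{x,\{z,y,x\}}.\tag{10}$$
This has degree at most two in each variable, so it persists for polynomials. Taking $z=x$ and using (8) yields $Q_xD_{y,x}=D_{x,y}Q_x$.

*JP2.* Using $x^2=2x^{(2)}$ and $y^2=2y^{(2)}$, we compute in $\mathcal A$ that
$$[Q_xy,y]=2[x^{(2)},y^{(2)}]-xyxy+yxyx=[x,Q_yx].$$
Hence $D_{Q_xy,y}=D_{x,Q_yx}$.

*JP3.* By JP1, $p_2=Q_xQ_yx$. So $Q_{x,p_2}=D_{x,Q_yx}Q_x$ by (8). Applying (10) to $y$ and using JP2 gives $D_{x,y}^2=D_{x,Q_yx}+2Q_xQ_y$. Now (9) reads $Q_{Q_xy}-2Q_xQ_yQ_x+Q_xQ_yQ_x=0$.

The mirror identities follow by reversing the grading. ∎

## 3. Multipliers of Jordan pairs

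**3.1.** Call a Jordan pair $I$ *strongly perfect* if each $I^\sigma$ is spanned by the elements $(Q_yQ_x)^3z$ with $y,z\in I^\sigma$ and $x\in I^{-\sigma}$. A *faithful extension* of $I$ is a Jordan pair $W$ that contains $I$ as an ideal, and in which $Q_{I^{-\sigma}}w=0$ implies $w=0$ for $w\in W^\sigma$.

Throughout this section, $I$ is strongly perfect and is a faithful extension of itself. Our aim is the following result.

**3.2. Theorem.** *There is a faithful extension $M(I)$ of $I$ such that every faithful extension $W$ admits a unique homomorphism $W\to M(I)$ that is the identity on $I$. This homomorphism is injective.*

The proof will be completed in 3.10. Write $B(ty,x)^{-1}=\sum_nt^nP_n(y,x)$.

**3.3. Lemma.** *Each $I^\sigma$ is additively generated by the elements $P_n(y,x)z$ with $n\geq3$. An additive map $\psi:I^-\to I^+$ is zero if, for some $r\ge1$ and all $x,y,z$,*
$$\sum_nt^{rn}\psi(P_n(y,x)z)=B(tx,y)\psi(z).$$
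*In particular, a linear map $I^-\to I^+$ that commutes with all $\beta(tx,y)$ is zero.*

*Proof.* The operators $D=D_{y,x}$ and $C=Q_yQ_x$ commute by JP1, and $P_n=DP_{n-1}-CP_{n-2}$. By induction $P_n^2-P_{n-1}P_{n+1}=C^n$. The case $n=3$ gives the first assertion. Since $B(tx,y)$ has degree at most $2$ in $t$, the map $\psi$ kills $P_n(y,x)z$ for $n\geq3$. ∎

**3.4.** Let $W$ be a Jordan pair and $T$ a test algebra. Let $H(W,T)$ be the group generated by the $\beta(x,y)$ with $x\in W^+\otimes T$ and $y\in W^-\otimes T$, at least one of which has coefficients in $\mathfrak m_T$. Let $El(W,T)$ be the group of automorphisms of $\mathfrak L(W)\otimes T$ generated by $H(W,T)$ and the $e_\sigma(W^\sigma\otimes\mathfrak m_T)$.

By (7), every element of $El(W,T)$ can be written $e_-(y)he_+(x)$ with $h\in H(W,T)$. The expression is unique, because the factors are block triangular and $e_\sigma(x)\zeta=\zeta-\sigma x$.

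An element $\tau$ of the *torus* $1+\mathfrak m_T$ acts on degree $k$ as $\tau^k$. It commutes with $H(W,T)$ and conjugates $e_\sigma(x)$ to $e_\sigma(\tau^\sigma x)$. We abbreviate
$$L=L(I),\qquad H(T)=H(I,T),\qquad N(T)=El(I,T).$$

**3.5. Lemma.** *Let $W$ be a faithful extension of $I$. Then $L$ is naturally an ideal of $\mathfrak L(W)$, and $L\otimes T$ is stable under $El(W,T)$. Moreover, $N(T)$ is naturally a normal subgroup of $El(W,T)$, acting trivially on $(\mathfrak L(W)/L)\otimes T$.*

*Proof.* If a derivation $\Delta$ of $W$ vanishes on $I$, then $Q_y\Delta w=\Delta(Q_yw)=0$ for all $y\in I$, so $\Delta=0$. In the same way, an automorphism of $W\otimes T$ that fixes $I\otimes T$ is trivial. Together with the decomposition in 3.4, this identifies $\mathfrak L(I)$ and $N(T)$ with the objects defined by the same generators inside $\mathfrak L(W)$ and $El(W,T)$.

As $I$ is spanned by $Q_II$, identity (5) and its mirror image show that $\delta(I^+,W^-)$ and $\delta(W^+,I^-)$ lie in $L_0$. The assertions on $L$ and on the quotient follow by inspecting generators. Also, $H(W,T)$ clearly normalizes $H(T)$ and $N(T)$.

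Fix $w\in W^+\otimes\mathfrak m_T$. For $y\in I^-\otimes T$, let $b(y)$ be the class of $\beta(w,y)$ in $H(W,T)/H(T)$. For $x\in I^+\otimes\mathfrak m_T$, the second formula in (6) gives
$$\beta(x,y^w)\beta(w,y)=\beta(w+x,y)=\beta(w,y^x)\beta(x,y).$$
So $\beta(w+x,y)$ has class $b(y)$, and $b(y^x)=b(y)$.

Since $w^y-w\in I^+\otimes\mathfrak m_T$, the first formula in (6) now gives $b(y+z)=b(y)b(z)$. Hence $b$ is trivial on $y^x-y=Q_y(x^y)$. The map $x\mapsto x^y$ permutes $I^+\otimes\mathfrak m_T$, and the elements $Q_yx$ generate $I^-\otimes\mathfrak m_T$ additively. Therefore $\beta(w,y)\in H(T)$ for all $y\in I^-\otimes\mathfrak m_T$.

For such $y$, and for $h\in H(T)$, we conclude that
$$e_+(w)e_-(y)e_+(-w)=e_-(y^w)\beta(w,y)e_+(w^y-w),\qquad e_+(w)he_+(-w)=e_+(w-hw)h$$
both lie in $N(T)$. Thus $e_+(w)$ normalizes $N(T)$. The case of $W^-$ is symmetric. ∎

**3.6.** Let $Z\subseteq\operatorname{Nat}(N,L)$ be the module of *cocycles*, the natural maps satisfying $c(nn')=c(n)+n\,c(n')$. By 0.5 and 3.5, both $El(W,R)$ and the torus act on $Z\otimes R$ by
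$$(g\cdot c)(n)=g\,c(g^{-1}ng).$$

For $\xi\in\mathfrak L(W)$, the formula $\iota(\xi)(n)=n\xi-\xi$ defines a cocycle, and $\iota$ is equivariant. It is injective on $W^\sigma$, because $\iota(w)(e_{-\sigma}(ty))=t[y,w]+t^2Q_yw$. The cocycle identity gives
$$n\cdot c=c+\iota(c(n))\qquad(n\in N(R)).\tag{11}$$

Let $Z_k$ consist of the cocycles on which every $\tau$ in the torus acts as $\tau^k$. By 0.5, the sum of the $Z_k$ is direct. The map $\iota$ preserves degrees.

**3.7. Lemma.** *If $c\in Z_k$, then $c(H(T))\subseteq L_k\otimes T$. If $k\neq0$ and $c$ vanishes on $H$, then $c=0$. In particular, $Z_k=0$ for $|k|\geq2$.*

*Proof.* The first assertion follows from 0.5, since $H$ commutes with the torus. Assume by symmetry that $k\geq1$, and that $c$ vanishes on $H$.

By naturality, for $x\in I^\sigma$ there are $c_n(x)\in L$ such that $c(e_\sigma(ax))=\sum_{n\geq1}a^nc_n(x)$ for all $a\in\mathfrak m_T$. The action of the torus shows that $c_n(x)\in L_{k+\sigma n}$. Hence $c$ vanishes on $e_+(I^+\otimes\mathfrak m_T)$.

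Put $f(y)=c(e_-(y))$, with homogeneous components $f_1,f_0,f_{-1}$. The cocycle identity and (7) give
$$f(y+z)=f(y)+e_-(y)f(z),\qquad f(hy)=hf(y),\qquad f(y^x)=e_+(x)f(y),\tag{12}$$
where $h\in H(T)$.

If $k=1$, then $f_1=0$. If $k\geq2$, then $f_1$ is additive, and $f_1(az)=a^{k-1}\psi(z)$ for an additive map $\psi:I^-\to I^+$. The second formula in (12), with $h=\beta(tx,y)$, is the hypothesis of 3.3 with $r=k-1$. So again $f_1=0$.

The third formula in (12), with $tx$ in place of $x$, now gives $[x,f_0(y)]=0$ and $Q_xf_{-1}(y)=0$ for all $x\in I^+$. Faithfulness yields $f_{-1}=0$. The first formula then shows that $f_0(z)$ also kills $I^-$, so $f_0=0$. Thus $c$ vanishes on all generators of $N$. ∎

**3.8.** Put $X=Z_{-1}\oplus Z_0\oplus Z_1$, and consider the graded algebras
$$\mathcal A=\{a\in\operatorname{End}X\mid a\,\iota(L)\subseteq\iota(L)\},\qquad\mathcal B=\operatorname{Hom}(X,\iota(L)).$$
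Note that $\mathcal B$ is an ideal of $\mathcal A$.

Let $W$ be a faithful extension. The group $H(W,R)$ preserves each $Z_k\otimes R$, since it commutes with the torus. For $w\in W^\sigma$, conjugation by the torus shows that the coefficient of $t^n$ in the action of $e_\sigma(tw)$ maps $Z_k$ into $Z_{k+\sigma n}$. By 3.7 we obtain homomorphisms
$$\rho:El(W,R)\to\Gamma(R)=1+\mathcal A\otimes\mathfrak m_R,\qquad\rho(e_\sigma(tw))=1+t\bar w+t^2w',$$
with $\bar w\in\mathcal A_\sigma$ and $w'\in\mathcal A_{2\sigma}$. The map $w\mapsto\bar w$ is linear. It is injective, because $\bar w\,\iota(\zeta)=-\sigma\iota(w)$. By (11), the restriction of $\rho$ to $N(R)$ is independent of $W$ and takes values in $1+\mathcal B\otimes\mathfrak m_R$.

We place ourselves in the setting of 2.1 by taking
$$\mathcal P=\operatorname{Nat}(1+\mathcal B\otimes\mathfrak m,\ \mathcal A),\qquad(\pi(g)\Psi)(\gamma)=\Psi(g^{-1}\gamma g),$$
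and letting $\mathcal P_0$ consist of the $\Psi$ that vanish on every $\rho(N(T))$. By 3.5, $G(R)$ contains $\rho(El(W,R))$. It also contains the operators given by the torus. In particular, the degree operator $\partial$ of $X$ satisfies (G2).

By induction on the nilpotency index of $\mathfrak m_T$, each $\gamma\in\Gamma(T)$ factors uniquely as $\gamma_-\gamma_0\gamma_+$, where $\gamma_--1$, $\gamma_0-1$ and $\gamma_+-1$ involve only negative, zero and positive degrees respectively. If $\gamma\in1+\mathcal B\otimes\mathfrak m_T$, the same is true of its factors. For the product considered in 2.5, this is the factorization used there.

**3.9. Lemma.** (i) *Let $g\in G(R)$, let $T$ be under $R$, and let $n\in N(T)$. Then $(g^{-1}\rho(n)g)_+=\rho(e_+(x))$ for some $x\in I^+\otimes\mathfrak m_T$.*

(ii) *Condition (G1) holds.*

*Proof.* (i) For $\gamma\in1+\mathcal B\otimes\mathfrak m_T$, there is a unique $x(\gamma)\in I^+\otimes\mathfrak m_T$ with $\gamma_+\iota(\zeta)=\iota(\zeta)-\iota(x(\gamma))$. The natural map
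$$\Psi(\gamma)=\gamma_+-\rho(e_+(x(\gamma)))$$
lies in $\mathcal P_0$ by 3.4. Hence $\pi(g)\Psi\in\mathcal P_0\otimes R$, which is the assertion.

(ii) Let $d\in\mathfrak g_2$, and apply (i) to $g=1+\varepsilon d$ and $h\in H(T)$. The positive factor is $1+\varepsilon(d-\rho(h)^{-1}d\rho(h))$. It has no component of degree $1$, so $x=0$. Thus $d$ commutes with $\rho(h)$, and (11) gives
$$d\,\iota(c(h))=\iota((dc)(h))\qquad(c\in Z_{-1}).\tag{13}$$
The right side lies in $\iota(I^+)\otimes T$ by 3.7.

Taking $c=\iota(z)$ and $h=\beta(tx,y)$, we get $d\,\iota(P_n(y,x)z)\in\iota(I^+)$ for $n\geq1$. By 3.3, $d$ induces a linear map $I^-\to I^+$. This map commutes with $H$, so it is zero by 3.3 again.

Now (13) shows that $dc\in Z_1$ vanishes on $H$ for every $c\in Z_{-1}$. By 3.7, $dc=0$. Thus $d=0$, and symmetrically $\mathfrak g_{-2}=0$. ∎

**3.10. Proof of Theorem 3.2.** Let $\mathcal V$ be the Jordan pair given by 2.5. It depends only on $I$.

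*Step 1. Every faithful extension $W$ embeds in $\mathcal V$.* We have $\bar w\in\mathcal V^\sigma$ and $\rho(e_\sigma(tw))=E(t\bar w)$. By (7), the positive factor of $E(\lambda\bar w)E(\mu\bar v)$ is
$$\rho\big(e_+((\lambda w)^{\mu v})\big)=E(\lambda\bar w+\lambda^2\mu\,\overline{Q_wv}+\cdots).$$
Comparison with 2.5 gives $\overline{Q_wv}=Q_{\bar w}\bar v$, and the mirror statement holds as well. These embeddings all agree on $I$, which we now regard as a subpair of $\mathcal V$.

*Step 2. $I$ is an ideal of $\mathcal V$.* Apply 3.9(i) to $g=E(\mu v)$ and $n=e_+(\lambda x)$, with $v\in\mathcal V^-$ and $x\in I^+$. By 2.5 we get $Q_xv\in I^+$.

Next apply it to $g=E(-\lambda v)$ and $n=e_-(\varepsilon y)$, with $v\in\mathcal V^+$ and $y\in I^-$. The positive factor is $1+\varepsilon\lambda^2Q_vy$, so $Q_vy\in I^+$.

Thus $Q_I\mathcal V+Q_{\mathcal V}I\subseteq I$. Since $I$ is spanned by $Q_II$, identity (5) then gives $\{I,\mathcal V,\mathcal V\}\subseteq I$.

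*Step 3. The submodules $\mathfrak z^\sigma=\{v\in\mathcal V^\sigma\mid Q_{I^{-\sigma}}v=0\}$ form an ideal.* We have $\mathfrak z\cap I=0$. Let $\Delta$ be a derivation that maps $\mathcal V$ into $I$. For $y\in I$,
$$Q_y\Delta v=\Delta(Q_yv)-\{y,v,\Delta y\}.$$
The right side vanishes if $v\in\mathfrak z$, and it vanishes for all $v$ if $\Delta I=0$. In either case $\Delta v\in\mathfrak z\cap I=0$.

The first case gives $\{I,\mathcal V,\mathfrak z\}=\{\mathcal V,I,\mathfrak z\}=0$. The second then applies to the inner derivations with one entry in $\mathfrak z$ and the other in $I$, and gives $\{I,\mathfrak z,\mathcal V\}=0$.

It follows that $\mathfrak z$ is fixed by all $h=\beta(tx,y)$ with $x,y\in I$. Conversely, if $v$ is fixed by all of them, then $Q_IQ_Iv=0$, so $v\in\mathfrak z$. For $a\in\mathfrak z$, the restriction of $Q_a$ to $I$ commutes with these $h$, so it is zero by 3.3.

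We have shown that every product with one argument in $\mathfrak z$ and another in $I$ vanishes. Since $hv-v\in I[[t]]$ for all $v\in\mathcal V$, each $h$ fixes $Q_av$, $Q_va$ and $\{v,v',a\}$ for $a\in\mathfrak z$. These elements therefore lie in $\mathfrak z$.

*Step 4.* Put $M(I)=\mathcal V/\mathfrak z$. It contains $I$ as an ideal. It is faithful, because $Q_Iv\subseteq\mathfrak z$ forces $Q_Iv\subseteq\mathfrak z\cap I=0$. Every faithful extension $W$ meets $\mathfrak z$ trivially, so it embeds in $M(I)$. Finally, a homomorphism $j:W\to M(I)$ that fixes $I$ satisfies $Q_yj(w)=Q_yw$ for $y\in I$, and this determines $j(w)$. ∎

**3.11. Corollary.** *If $u\in M(I)^\sigma$ and $Q_u:I^{-\sigma}\to I^\sigma$ is bijective, then $u$ is invertible in $M(I)$.*

*Proof.* Say $\sigma=+$. By JP3, $(Q_u,Q_u^{-1})$ is an isomorphism from the opposite pair $I^{op}$ onto $I$. By the universal property, it extends to an isomorphism $\theta:M(I)^{op}\to M(I)$. For $v\in M(I)^-$ and $z\in I^-$,
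$$Q_z\theta(v)=\theta(Q_{Q_uz}v)=Q_u^{-1}Q_uQ_zQ_uv=Q_zQ_uv.$$
By faithfulness $\theta(v)=Q_uv$. Hence $Q_u$ is bijective on $M(I)^-$. ∎

## 4. Algebras of fractions

**4.1. Proposition.** *Let $S$ be an Ore monad of injective elements in a unital Jordan algebra $J$. Then $J$ is a unital subalgebra of a Jordan algebra in which all elements of $S$ are invertible.*

*Proof.* Suppose first that $S$ is countable. Choose $s_n\in S$ so that the $K_{s_n}$ decrease and form a base of neighbourhoods of zero. Let $J^*$ be the algebra of sequences in $J$ modulo those that are eventually zero. It contains $J$ as the constant sequences. Let $I\subseteq J^*$ consist of the classes of sequences that tend to zero, and put $W=J+I$.

Since the $K_s$ are inner ideals, $I$ is an inner ideal of $J^*$. By 1.3, it is stable under $U_a$, $V_a$ and $V_{a,b}$ for $a,b\in J$. For $x,y\in I$ and $a\in J$ we also have
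$$\{x,y,a\}=x\circ(y\circ a)-\{x,a,y\}\in I.$$
Thus $W$ is a subalgebra and $I$ is an ideal of $W$. The element $(s_n^2)$ of $I$ is injective on $J^*$. Therefore $(W,W)$ and $(I,I)$ are faithful extensions of $(I,I)$.

Let $z=(z_n)\in I$. For each $m$, we have $z_n\in U_{s_m}^{13}J$ for all large $n$. Hence there are integers $m(n)\to\infty$ such that, for large $n$,
$$z_n=U_{s_{m(n)}}^{12}z_n',\qquad z_n'\in K_{s_{m(n)}}.$$
Then $y=(s_{m(n)}^2)$ and $z'=(z_n')$ lie in $I$, and $z=U_y^6z'$. So $(I,I)$ is strongly perfect.

Each $U_s$ with $s\in S$ is bijective on $I$. Indeed, it is injective. If $(z_n)$ tends to zero, then eventually $z_n=U_sz_n''$, and $(z''_n)$ tends to zero by 1.3(i) and the injectivity of $U_s$.

By 3.2, $(W,W)$ is a subpair of $M=M((I,I))$. Write $a^\sigma$ for the copy of $a\in J$ in $M^\sigma$. By 3.11, the elements $1^-$ and $s^+$ for $s\in S$ are invertible in $M$. The homotope of $M^+$ at $1^-$, in which $U_x=Q_xQ_{1^-}$, is a Jordan algebra with unit $1^+$. It contains $J$ as a subalgebra, and every $U_s$ is bijective on it. This settles the countable case.

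For arbitrary $S$, let $A$ be the unital Jordan algebra with generators $[a]$ for $a\in J$ and $s'$ for $s\in S$. The relations say that $a\mapsto[a]$ is a unital homomorphism and that $s'$ is the inverse of $[s]$. Suppose $[a]=0$. This is a consequence of finitely many of the relations.

Using 1.3, we construct in countably many steps a countable set $C\subseteq J$ with the following properties:

- It meets $S$, and contains $1$, $a$ and all elements that occur in those relations.
- It is closed under sums and under the product $U_xy$.
- For $s\in S\cap C$ and $a_1,\dots,a_n\in C$, there is $t\in S\cap C$ with $t,\,t\circ a_1,\dots,t\circ a_n\in U_sC$.

Then $S\cap C$ is a countable Ore monad of injective elements in the subalgebra spanned by $C$. The algebra provided by the countable case contains this subalgebra and satisfies the finitely many relations. Hence $a=0$, and $J$ embeds in $A$. ∎

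**4.2. Theorem.** *Let $J$ be any Jordan algebra and $S$ an Ore monad of $J$. There are a unital Jordan algebra $S^{-1}J$ and a homomorphism $f:J\to S^{-1}J$ with the following properties.*

(i) *The elements of $f(S)$ are invertible, and every element of $S^{-1}J$ has the form $U_{f(s)}^{-1}f(a)$ with $s\in S$ and $a\in J$. Every finite subset has a common $f(J)$-denominator in $f(S)$.*

(ii) *With $\mathfrak t=\{a\in J\mid U_sa=0\text{ for some }s\in S\}$, we have*
$$\ker f=\{a\in J\mid U_sa\in\mathfrak t+U_{\mathfrak t}\widehat J\text{ for some }s\in S\}.$$
*In particular, $f$ is injective if $S\subseteq Inj(J)$, and $\ker f=\mathfrak t$ if $\frac12\in\Phi$.*

(iii) *Let $g:J\to A$ be a homomorphism into a unital Jordan algebra that makes the elements of $S$ invertible. Then $g$ factors through a unique unital homomorphism $S^{-1}J\to A$.*

*Proof.* By 1.6, the image of $S$ in $\widehat J/\mathfrak a$ is an Ore monad of injective elements. Embed $\widehat J/\mathfrak a$ as in 4.1, and let $S^{-1}J$ be the subalgebra given by 1.5. Then (i) and (ii) hold.

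A homomorphism $g$ as in (iii) kills $\mathfrak t$, hence $\mathfrak t'$, hence $\ker f$. Apply 1.5 to $(f,g):J\to S^{-1}J\times A$. The resulting subalgebra projects onto $S^{-1}J$, and the projection is injective because $\ker f\subseteq\ker g$. This subalgebra is therefore the graph of the required homomorphism. Uniqueness follows from (i). ∎

**4.3. Corollary.** *For a monad $S$ of a Jordan algebra $J$, the following are equivalent:*

(a) *$S$ is an Ore monad of injective elements.*

(b) *$J$ is a subalgebra of a unital Jordan algebra $A$ in which the elements of $S$ are invertible and every finite subset has a common $J$-denominator in $S$.*

*In that case $A\cong S^{-1}J$ over $J$. Consequently, $J$ is an $S$-order in some algebra if and only if (a) holds and $S$ has common multiples. It is a classical order in some algebra if and only if $Inj(J)$ is an Ore monad.*

*Proof.* By 4.2, (a) implies (b). Assume (b). Given $s\in S$ and $a\in J$, put $q=U_s^{-1}a$, and let $x\in S$ be a denominator of both $q$ and $s^2\circ q$. Then
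$$\{q,s^2,x\}=x\circ(s^2\circ q)-\{x,q,s^2\}\in J.$$
So $t=U_sx$ lies in $S\cap K_s$, and $t\circ a=U_s\{q,s^2,x\}\in K_s$. This proves (a). The homomorphism $S^{-1}J\to A$ is bijective, because both algebras consist of fractions $U_s^{-1}a$.

In an $S$-order, common multiples provide common denominators, since the denominators of an element form an inner ideal.

It remains to check that $S=Inj(J)$ has common multiples if it is an Ore monad. Given $s,t\in S$, by 1.3 there are $r\in S$ and $b\in J$ with $U_tr=U_sb$. Then $b$ is invertible in $S^{-1}J$, hence injective. ∎

## 5. Special algebras, domains and filtered algebras

**5.1. Theorem.** *If $S$ is an Ore monad of a special Jordan algebra $J$, then $S^{-1}J$ is special, and the kernel of $J\to S^{-1}J$ is $\mathfrak t$.*

*Proof.* Let $J\subseteq A^+$, where $A$ is a unital associative algebra generated by $J$. Let $\Sigma$ be the multiplicative monoid generated by $S$. Note that $K_s\subseteq sA\cap As$.

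If $a\in J$ and $t,\,t\circ a\in K_s$, then $at=t\circ a-ta\in sA$, and likewise $ta\in As$. As in 1.3, it follows that for every $r\in A$ we have $rt\in sA$ and $tr\in As$ for small $t$.

For $\sigma=s_1\cdots s_n\in\Sigma$, the element $U_{s_1}\cdots U_{s_{n-1}}s_n$ of $S$ lies in $\sigma A$. Symmetrically, $S$ meets $A\sigma$. So all small $t$ lie in $\sigma A\cap A\sigma$, and $\Sigma$ satisfies the left and right Ore conditions in $A$. These facts also show that
$$\mathfrak b=\{r\in A\mid\sigma r\sigma'=0\text{ for some }\sigma,\sigma'\in\Sigma\}=\{r\in A\mid trt=0\text{ for small }t\}$$
is an ideal. The elements of $\Sigma$ are regular modulo $\mathfrak b$, and $\mathfrak b\cap J=\mathfrak t$.

Let $A'$ be the Ore localization of $A/\mathfrak b$ at $\Sigma$. The homomorphism $J\to A'^+$ has kernel $\mathfrak t$, and it factors through $S^{-1}J$ by 4.2(iii). Hence $\ker f=\mathfrak t$. By 4.2(i), the map $S^{-1}J\to A'^+$ is injective. ∎

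**5.2.** A nonzero Jordan algebra $J$ is a *domain* if all its nonzero elements are injective. We call it an *Ore domain* if moreover $U_aJ\cap U_bJ\ne0$ for all nonzero $a,b\in J$.

The first assertion below, for domains, is known from the Goldie theory of [Z1, Z2, FGM], where it depends on the classification of strongly prime algebras. Here it requires no classification.

**5.3. Corollary.** *Every Ore domain is a classical order in a Jordan division algebra. More generally, if a monad $S$ of injective elements generates $J$, then $J$ is an $S$-order in some algebra if and only if $S$ has common multiples.*

*Proof.* The second assertion follows from 1.4 and 4.3. For the first, take $S=J\setminus\{0\}$. A nonzero fraction $U_s^{-1}a$ is invertible because $s$ and $a$ are. ∎

We finish with a Jordan analogue of Cohn's embedding theorem [C], in which the algebra to be embedded is not assumed to satisfy any Ore condition. We follow the method of Lichtman's proof [Li], which localizes a tower of quotients having nilpotent ideals.

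**5.4. Theorem.** *Let $J$ be a unital Jordan algebra over $\Phi[\omega]$. Assume that multiplication by $\omega$ is injective, that $\bigcap_k\omega^kJ=0$, and that $J/\omega J$ is an Ore domain. Then $J$ embeds in a Jordan division algebra over $\Phi[\omega,\omega^{-1}]$.*

*Proof.* Put $S=J\setminus\omega J$ and $J_k=J/\omega^kJ$. Then $S$ is a monad. Dividing repeatedly by $\omega$ shows that its elements are injective on each $J_k$.

We claim that for $s\in S$, $a\in J$ and $k\geq1$, there is $t\in S\cap K_s$ with $t\circ a\in K_s+\omega^kJ$. For $k=1$ this follows from 1.4 applied to $J_1$. Suppose that $t\circ a=c+\omega^kd$ with $c\in K_s$. By 1.3 applied to $J_1$, there is $u\in S$ with $\{d,u,t\}\in K_s+\omega J$. Then $U_tu\in S\cap K_s$, and (1) gives
$$a\circ U_tu=\{c,u,t\}-U_t(a\circ u)+\omega^k\{d,u,t\}\in K_s+\omega^{k+1}J.$$
This proves the claim.

Thus $S$ is an Ore monad in each $J_k$. By 4.2 we obtain algebras $F_k=S^{-1}J_k\supseteq J_k$ over $\Phi[\omega]$, with compatible surjections $F_{k+1}\to F_k$. Their inverse limit $F$ contains $J$.

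Writing elements as fractions, we see that the kernel of $F_{k+1}\to F_j$ is $\omega^jF_{k+1}$, and that multiplication by $\omega$ induces a bijection $F_k\to\omega F_{k+1}$. Hence $\omega$ is injective on $F$, and every nonzero element of $F$ has the form $\omega^jq$, where $q$ has nonzero image in $F_1$.

By 5.3, $F_1$ is a division algebra. Since $\omega$ is nilpotent on $F_k$, the operator $U_q$ is surjective on $F_k$, and therefore bijective. So $U_q$ is bijective on $F$. It follows that $F[\omega^{-1}]$ is a division algebra. ∎

**5.5. Corollary.** *Let $J$ be a unital Jordan algebra with an increasing, exhaustive and separated filtration $(J_{(n)})_{n\in\mathbb Z}$ such that*
$$1\in J_{(0)},\qquad U_{J_{(m)}}J_{(n)}\subseteq J_{(2m+n)},\qquad\{J_{(l)},J_{(m)},J_{(n)}\}\subseteq J_{(l+m+n)}.$$
*If the associated graded algebra is an Ore domain, then $J$ embeds in a Jordan division algebra.*

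*Proof.* The Rees algebra $\bigoplus_nJ_{(n)}\omega^n$ satisfies the hypotheses of 5.4, since its quotient modulo $\omega$ is the associated graded algebra. Inverting $\omega$ in it gives $J[\omega,\omega^{-1}]$, which contains $J$. ∎
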